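\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[]{The Limit Shape of\\ Logarithmic Gradient Flow Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Steinerberger's Gradient Flow Aggregation (GFA), disks of diameter $1$ arrive one at a time from a random direction, follow the gradient of an energy generated by the earlier disks and stick on first contact. We prove a shape theorem for the logarithmic energy $-\sum \log|x-x_j|$. Almost surely, the first $n$ particles, rescaled by $\sqrt n$, converge to the disk of radius $\sqrt{v/\pi}$ and fill it with constant density, where $v$ is the growth constant of off-lattice ballistic deposition. This solves the first problem on Steinerberger's list. The proof compares the front of the cluster with ballistic deposition and then shows that the normalized maximum of the logarithmic potential on the cluster is monotone in the scaling limit. Monotonicity comes from a refinement of the Ahlfors--Beurling inequality, which we prove using hyponormal operators.
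\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Aggregation models}
This paper determines the asymptotic shape of a planar cluster that grows by attracting particles from infinity. Throughout, $\mathbb{R}^2$ is identified with $\mathbb{C}$, and $z\cdot w$ is the real inner product.

Shape theorems are known for growth of Eden type \cite{deijfen, richardson}, for internal DLA \cite{lbg} and, in the limit of small particles, for certain models built from conformal maps \cite{nst, nt}. Much less is known when rigid particles come from outside, so that distant parts of the cluster can screen each other. For Diffusion Limited Aggregation (DLA) \cite{witten} there is Kesten's upper bound on the radius \cite{kesten} (see also \cite{ben}), and Dembo and Junge \cite{dembo} recently excluded limit shapes of maximal density. For particles travelling along random lines, as in the model of Vold \cite{vold}, there are growth bounds due to Bosch and Winter \cite{bosch}. Steinerberger \cite{stein} proposed Gradient Flow Aggregation as a model of this kind in which one might get further. For the logarithmic energy he showed that $n$ particles have diameter $O(\sqrt n)$ and asked whether the limit shape is a disk \cite[Problem 1]{stein}. To our knowledge, even the existence of $\lim \diam\{x_1,\dots,x_n\}/\sqrt n$ was open.

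\subsection{Gradient Flow Aggregation}
We start from any finite, nonempty set of points at mutual distance at least $1$, for instance a single point. Given particles $x_1,\dots,x_n$, let
$$U_n(z)=\sum_{j=1}^n\log|z-x_j|.$$
Near infinity, the gradient lines of $U_n$ are the curves $\arg\prod_j(z-x_j)^{1/n}=\theta$. We call the gradient line with asymptotic direction $\theta$ the \emph{ray} of angle $\theta$. The next particle picks $\theta$ uniformly, travels along this ray in the direction $-\nabla U_n$ and stops at the first point $x_{n+1}$ at distance $1$ from an earlier particle, its \emph{parent}. Only finitely many rays run into a critical point, so $x_{n+1}$ is almost surely defined. This is the case $\alpha=0$ of \cite{stein}: there the particle starts uniformly on a circle whose radius tends to infinity, and the law of $\theta$ then tends to the uniform law in total variation.

\subsection{The shape theorem}
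The answer involves a constant from \emph{ballistic deposition} (see Penrose \cite{penrose}, and Sepp\"al\"ainen \cite{sepp} for the lattice model). Fix a disk of diameter $1$ at the origin. Let further such disks fall vertically, at Poisson rate $1$ per unit length, and stick on first contact; disks that miss the cluster are lost. If $H(t)$ is the height of the highest center at time $t$, then
$$v=\lim_{t\to\infty}\frac{\mathbb{E}H(t)}{t}\quad\mbox{exists and}\quad\frac\pi2\le v<\infty.$$
We recall the short proof in \S\ref{sec:bd}.

\begin{theorem}[Shape theorem]\label{thm:shape}
Almost surely, as $n\to\infty$,
$$\frac{1}{\sqrt n}\{x_1,\dots,x_n\}\longrightarrow\left\{z:|z|\le\sqrt{v/\pi}\right\}$$
in the Hausdorff metric, and $\frac1n\sum_{j\le n}\delta_{x_j/\sqrt n}$ converges weakly to the uniform probability measure on this disk.
\end{theorem}

In particular $\diam\{x_1,\dots,x_n\}\sim2\sqrt{vn/\pi}$, and the particles cover the fraction $\pi/(4v)\le 1/2$ of the disk. We also obtain the distribution of the critical points, which was asked about in \cite[Problem 8]{stein}.

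\begin{corollary}
Almost surely, the $n-1$ critical points of $U_n$, counted with multiplicity and divided by $\sqrt n$, equidistribute in the same disk.
\end{corollary}

By rotational symmetry, a disk is the natural candidate. The difficulty is to show that there is a deterministic limit at all. We know of no monotonicity or subadditivity for the process as a whole: the density of the deposit depends on the angle between the front and the field, and the field depends on all earlier deposits. We split the problem into a probabilistic part and an analytic part.

\subsection{Scaling limits}\label{sec:limits}
For a bounded, compactly supported density $\rho$, write
$$u_\rho(z)=\frac1\pi\int\log|z-w|\,\rho(w)\,dw,\qquad F_\rho=\nabla u_\rho=\frac1\pi\,k*\rho,\qquad k(z)=\frac{z}{|z|^2}.$$
If $\rho$ is the indicator function of a disk centered at $0$, then $F_\rho(z)=z$ on that disk.

We run the process in continuous time: when $n$ particles are present, the next one arrives at rate $2\sqrt{\pi n/v}$. By the strong law for the waiting times, the number of particles satisfies $n(t)/t^2\to\pi/v$ almost surely. A \emph{scaling limit} is a family $(K_t,\rho_t)_{t>0}$ such that, along some sequence of integers $N\to\infty$ and for all $t>0$,
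$$\frac1N\{x_j:j\le n(Nt)\}\to K_t,\qquad\frac{v}{N^2}\sum_{j\le n(Nt)}\delta_{x_j/N}\to\rho_t(z)\,dz,$$
in the Hausdorff metric and weakly, respectively. We abbreviate $u_t=u_{\rho_t}$ and $F_t=F_{\rho_t}$. Let $G_t$ be the set of points whose forward trajectory under the field $F_t$, with $t$ frozen, avoids $K_t$ and tends to infinity. This is the region swept out by incoming particles. Finally, let
$$S=\{\zeta\in\mathbb{C}:0\le\re\zeta\le1,\ |\im\zeta|\le1/\pi\}.$$

\begin{theorem}[Scaling limits]\label{thm:limit}
Almost surely, every sequence of integers $N\to\infty$ has a subsequence that yields a scaling limit, and every scaling limit has the following properties.
\begin{enumerate}
\item[(a)] The sets $K_t$ are increasing and Lipschitz in $t$. Moreover, $\int\rho_t=\pi t^2$ and $\supp\rho_t\subset K_t\subset\{|z|\le20t\}$.
\item[(b)] As $h\downarrow0$, the set $K_{t+h}$ lies within distance $o(h)$ of
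$$\left\{z+\tfrac ht\,\zeta F_t(z):z\in K_t,\ \zeta\in S\right\}.$$
\item[(c)] $\rho_t\le1$ almost everywhere.
\item[(d)] $t\,\partial_t\rho_t=\dv(1_{G_t}F_t)$ in the sense of distributions.
\end{enumerate}
\end{theorem}

The product $\zeta F_t(z)$ is a product of complex numbers. What matters is that the constant $1$ is sharp both in $\re\zeta\le1$ and in $\rho_t\le1$. The first bound comes from an upper comparison with ballistic deposition and the second from a lower comparison. No information about the curvature of the limit shape of ballistic deposition is used.

\subsection{An Ahlfors--Beurling estimate}\label{sec:ab}
Let $0\le\rho\le1$ and $F=F_\rho$. Fix $z$, use polar coordinates $y=z+r\omega$ with $\omega=e^{i\theta}$, and set
$$\sigma(y)=r+2F(z)\cdot\omega.$$
Then $B_z=\{\sigma<0\}$ is the disk with center $z-F(z)$ and radius $|F(z)|$. We write $\sigma_\pm=\max(\pm\sigma,0)$. Since $F(z)=-\frac1\pi\iint\rho\,\omega\,dr\,d\theta$, we have
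$$\frac1\pi\iint\rho\,\sigma\,dr\,d\theta=\frac1\pi\int\rho-2|F(z)|^2,\qquad\frac1\pi\iint\sigma_-\,dr\,d\theta=|F(z)|^2.$$
Adding the two identities gives
\begin{equation}\label{eq:ab}
\Delta:=\frac1\pi\int\rho-|F(z)|^2=\frac1\pi\iint|\sigma|\,|\rho-1_{B_z}|\,dr\,d\theta\ \ge0.
\end{equation}
This is the inequality of Ahlfors and Beurling \cite{ab}, written with its remainder. We need to know that the remainder also controls the field at other points.

\begin{theorem}\label{thm:ineq}
Let $0\le\rho\le1$ and $\int\rho=\pi$, and suppose that $\rho$ vanishes outside a closed disk $B$ of radius $\sqrt{65/64}$. Then, for every $z\in B$,
$$\frac1\pi\int(1-\rho(y))\,\bigl(k(z-y)\cdot F(y)\bigr)_+\,dy\le0.99\,\bigl(1-|F(z)|^2\bigr).$$
\end{theorem}

In the application, $z$ is the point of the cluster with the largest potential. The left side bounds what $z$ gains because particles land below its level line, while $1-|F(z)|^2$ is what it loses by advancing more slowly than the boundary of a disk. Any constant below $1$ would suffice.

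\subsection{Problems}
Our arguments leave the following questions open.
\begin{enumerate}
\item The proof uses compactness and gives no rate. The comparison with ballistic deposition suggests boundary fluctuations of order $n^{1/6}$.
\item Is the cluster still round for the energies $\sum|x-x_j|^{-\alpha}$ with small $\alpha>0$?
\item Does the Newtonian energy produce a ball in dimension $d\ge3$? Our proofs of Lemma \ref{lem:round}, Lemma \ref{lem:parallel} and Theorem \ref{thm:ineq} are planar.
\end{enumerate}

\section{Proof of Theorem \ref{thm:shape}}
In this section we assume Theorems \ref{thm:limit} and \ref{thm:ineq} and fix a scaling limit. The argument is deterministic. \S\ref{sec:round} shows that the limit is always nearly round, so that Theorem \ref{thm:ineq} applies. \S\ref{sec:mono} constructs a monotone quantity and \S\ref{sec:end} concludes.

\subsection{The cluster is nearly round}\label{sec:round}
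Let $R(t)$ be the radius of the smallest closed disk containing $K_t$. By (a) and (c), $R$ is Lipschitz and $t\le R(t)\le20t$.

\begin{lemma}\label{lem:round}
For all $t>0$ we have $R(t)^2\le\frac{65}{64}t^2$.
\end{lemma}

\begin{proof}
Put $\delta=1-t^2/R^2$ and $\beta=1/\pi$. We claim that, for almost every $t$,
\begin{equation}\label{eq:R}
t\,\frac{d}{dt}\log\frac{R(t)}{t}\le-\frac14\Bigl(\delta-\frac1{65}\Bigr).
\end{equation}
If $\delta>1/65$ at some time, then \eqref{eq:R} forces $R(t)/t\to\infty$ as $t\to0$, which is impossible. So it suffices to prove \eqref{eq:R}.

Translate and dilate space so that the smallest disk at time $t$ is the unit disk $B$. The density $\nu=1_B-\rho_t$ takes values in $[0,1]$ and has mass $\pi\delta$. Let $|z|=1$. Then $F_t(z)=z-F_\nu(z)$ and $F_t(z)\cdot z>0$. Write $w\in B$ as $w=z(1-re^{\pm i\theta})$, where $|\theta|<\pi/2$ and $0<r<2\cos\theta$. For one of the two signs,
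$$\max_{\zeta\in S}\ (\zeta F_t(z))\cdot z=1+\frac1\pi\int\nu(w)\,\frac{\beta\sin\theta-\cos\theta}{r}\,dw.$$
Add and subtract $(r\cos\theta)/4=(1-z\cdot w)/4$ in the fraction. This gives
$$\max_{\zeta\in S}\ (\zeta F_t(z)-p)\cdot z\le1-\frac\delta4+\frac I\pi,$$
where $p=\frac1{4\pi}\int w\,\nu(w)\,dw$ does not depend on $z$ and
$$I=\int_0^{\pi/2}\int_0^{2\cos\theta}\Bigl(\beta\sin\theta-\bigl(1-\tfrac{r^2}{4}\bigr)\cos\theta\Bigr)_+dr\,d\theta.$$
Now enclose $K_{t+h}$ in a disk centered at $hp/t$. By (b), $tR'/R\le1-\delta/4+I/\pi$.

It remains to check that $4I/\pi\le1/65$. With $s=\sin\theta\cos\theta$, the integrand is at most $\sin\theta\,(\beta-s)_+$. Hence the range $\theta>\pi/4$ contributes at most
$$I_0=\int_0^\beta\frac{2s(\beta-s)}{\sqrt{1-4s^2}}\,ds=\frac\beta2-\frac\beta4\sqrt{1-4\beta^2}-\frac18\arcsin(2\beta)<0.0116.$$
For $\theta<\pi/4$, the integrand vanishes unless $s<\beta$ and $r^2/4>1-\beta\tan\theta$. These conditions give $\tan\theta<0.36$ and $r>1.88$. The interval $[1.88,2\cos\theta]$ is at most $6\%$ of $[0,2\cos\theta]$, and the integrand is convex on it and vanishes at its left end. So this range contributes at most $0.03I_0$. Thus $I<0.012<\pi/260$.
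\end{proof}

\subsection{A monotone quantity}\label{sec:mono}
Define
$$M(t)=\max_{K_t}u_t,\qquad m(t)=\frac{M(t)}{t^2}-\log t.$$
Then $m(t)$ is the maximum over $K_t/t$ of the potential of the rescaled density $\rho_t(t\,\cdot)$, which has mass $\pi$. In particular, $m$ is bounded on $(0,\infty)$.

\begin{lemma}\label{lem:mono}
The function $m$ is locally Lipschitz. For almost every $t$, there is a point $z_t\in K_t$ with $u_t(z_t)=M(t)$ and
$$t\,m'(t)\le-\frac{\Delta(t)}{100},\qquad\mbox{where}\quad\Delta(t)=1-\frac{|F_t(z_t)|^2}{t^2}\ge0.$$
\end{lemma}

\begin{proof}
A forward trajectory of $F_t$ that starts in $\{u_t>M\}$ never meets $K_t$. It tends to infinity unless it tends to a critical point of the harmonic function $u_t$, and this happens only on countably many curves. So, up to a null set, $G_t$ is the disjoint union of $\{u_t>M\}$ and a bounded set $V$ that does not meet $K_t$. By (d),
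$$t\,\partial_t\rho_t=\dv\nabla\max(u_t,M)+\dv(1_VF_t).$$
Convolve with $\frac1\pi\log|\cdot|$. Since $u_t(z)=t^2\log|z|+o(1)$ at infinity, we get
\begin{equation}\label{eq:ut}
t\,\partial_tu_t(z)=2\max(u_t(z),M)+\frac1\pi\int_Vk(z-y)\cdot F_t(y)\,dy.
\end{equation}
The right side is locally bounded and equicontinuous in $z$, locally uniformly in $t$. Hence $M$ is locally Lipschitz and, for almost every $t$, the quotient $(u_{t+h}-u_t)/h$ converges to $\partial_tu_t$ locally uniformly. For $\zeta\in S$ we have $(\zeta F_t)\cdot\nabla u_t\le|F_t|^2$, so sideways growth does not raise the potential. By (b), for almost every $t$ there is therefore a maximizer $z_t$ with
$$tM'(t)\le|F_t(z_t)|^2+t\,\partial_tu_t(z_t).$$
Together with \eqref{eq:ut}, this gives
$$t\,m'(t)\le-\Delta(t)+\frac{1}{\pi t^2}\int_Vk(z_t-y)\cdot F_t(y)\,dy.$$
We have $1_V\le1-\rho_t$. By Lemma \ref{lem:round}, Theorem \ref{thm:ineq} applies to $\rho_t(t\,\cdot)$ and bounds the last term by $0.99\Delta(t)$.
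\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}}\label{sec:end}
\begin{proof}
The function $m$ is bounded and nonincreasing. By Lemma \ref{lem:mono}, there are sequences of times tending to $0$ and to $\infty$ along which $\Delta(t)\to0$. By \eqref{eq:ab}, along these sequences $\rho_t(t\,\cdot)$ is $o(1)$-close in $L^1$ to the indicator function of a unit disk that has $z_t/t$ on its boundary. The potential of a unit disk vanishes on its boundary, so $m\to0$ along both sequences. Hence $m\equiv0$, and $\Delta(t)=0$ for almost every $t$.

For such $t$, \eqref{eq:ab} shows that $\rho_t$ is the indicator function of a disk of radius $t$ whose boundary contains $z_t$. Since $\supp\rho_t\subset K_t\subset\{u_t\le u_t(z_t)\}$, the set $K_t$ is this closed disk. By continuity the same holds for all $t$. Let $c_t$ be the center. The measure $\dv(1_{G_t}F_t)$ is uniform on $\partial K_t$ with mass $2\pi t^2$, so taking first moments in (d) gives $(t^2c_t)'=2tc_t$. Thus $c_t$ is constant, and $|c_t|\le20t$ gives $c_t=0$.

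The scaling limit is therefore unique, and convergence holds along all integers $N$. Since $n(N)\sim\pi N^2/v$ and the cluster is increasing, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}
\S\ref{sec:basic} proves compactness and (a). \S\ref{sec:bd} collects what we need about ballistic deposition, and \S\ref{sec:speed} deduces (b). The lower comparison is harder, because a distant part of the cluster may intercept the particles and cast a moving shadow. It is carried out in \S\ref{sec:box} and \S\ref{sec:main}, and it yields (c) and (d) in \S\ref{sec:cd}. The letter $C$ denotes absolute constants.

\subsection{Basic estimates}\label{sec:basic}
In this section we replace each term $\log|z-x_j|$ of $U_n$ by the potential of a unit mass spread uniformly over the disk $|z-x_j|\le1/2$. This changes nothing outside these disks, so the process is the same. The total density is now at most $4/\pi$. Hence $\nabla U_n$ is log-Lipschitz and has a unique trajectory through every point. Let
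$$b^{(n)}=\frac{\nabla U_n}{\sqrt{\pi vn}},\qquad b_t=b^{(n(t-))}.$$
Call a point \emph{lit} if it lies on a ray, before the place where that ray stops. The rays with angles in $d\theta$ carry flux $n\,d\theta$ of $\nabla U_n$, and the field is divergence free at lit points. By our choice of clock, \emph{particles cross a lit arc at a rate given by the flux of $b_t$}.

By \eqref{eq:ab}, any $l$ particles generate a field of size at most $2\sqrt l$. Also, the field of a bounded density of unit mass is uniformly H\"older continuous. Since $v\ge\pi/2$, we obtain, for $n'\ge n$,
\begin{equation}\label{eq:mod}
|b^{(n)}|<1,\qquad|b^{(n')}(z')-b^{(n)}(z)|\le C\Bigl(\frac{|z'-z|}{\sqrt n}\Bigr)^{1/2}+C\Bigl(\frac{n'-n}{n}\Bigr)^{1/2}.
\end{equation}
In particular, by the flux argument of \cite{stein},
\begin{equation}\label{eq:flux}
\mbox{particles land in a disk of radius $r$ at rate at most $2\pi r$.}
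\end{equation}
So a particle acquires children at rate at most $2\pi$. Following Kesten \cite{kesten}, we count lines of descent. Given the past, the expected number of lines of $l$ generations that grow from a given particle in time $L$ is at most
\begin{equation}\label{eq:kesten}
(2\pi L)^l/l!\le(2\pi eL/l)^l.
\end{equation}
Note that $2\pi e<20$. By Borel--Cantelli, almost surely, for all rational $0\le s<t$ and all large $N$, no line gains more than $20N(t-s)$ generations during $[Ns,Nt]$. The Arzel\`a--Ascoli theorem now gives subsequential limits and (a). By \eqref{eq:mod}, along the subsequence,
\begin{equation}\label{eq:conv}
b_{Nt}(Nz)\to\frac{F_t(z)}{vt}\qquad\mbox{locally uniformly in }(z,t)\in\mathbb{C}\times(0,\infty).
\end{equation}
The limit field is log-Lipschitz in $z$. So its trajectories are unique, and the rescaled trajectories of $b_{Nt}$ converge to them.

\subsection{Ballistic deposition}\label{sec:bd}
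Let $\Pi$ be a Poisson process of intensity $1$ in the $(X,t)$-plane. A \emph{chain} is a sequence $(X_0,t_0),\dots,(X_l,t_l)$ with increasing times and with steps $|X_i-X_{i-1}|<1$, all of whose points except possibly the first belong to $\Pi$. Its \emph{weight} is $\sum_i\sqrt{1-|X_i-X_{i-1}|^2}$ and its \emph{displacement} is $|X_l-X_0|$. Then $H(t)$ is the largest weight of a chain that starts at $(0,0)$ and ends by time $t$.

The expected number of such chains with $l$ steps is $(2t)^l/l!$, so $\mathbb{E}H(t)\le C(t+1)$. Restarting from the final position of an optimal chain shows that $\mathbb{E}H$ is superadditive. Hence $v=\lim\mathbb{E}H(t)/t=\sup\mathbb{E}H(t)/t$ is finite. The chain that always takes the first available point makes steps at rate $2$ with mean weight $\pi/4$, so $v\ge\pi/2$.

\begin{lemma}\label{lem:bd}
Fix $\eta,A>0$. With probability tending to $1$ as $L\to\infty$,
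\begin{enumerate}
\item[(i)] some chain from $(0,0)$ that ends by time $L$ has weight at least $(v-\eta)L$ and displacement at most $\eta L$;
\item[(ii)] every chain in $[-AL,AL]\times[0,L]$ has weight at most $(v+\eta)L$ and displacement at most $(1/2+\eta)L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Concatenate optimal chains over consecutive time intervals of a large fixed length. The increments of weight and position are i.i.d., and those of the position are symmetric. The law of large numbers gives (i) and also $\liminf H(t)/t\ge v$ almost surely. As $\mathbb{E}H(t)\le vt$, it follows that $H(t)/t\to v$ in probability.

The chain that jumps from $X$ to the first point of $\Pi$ in $(X,X+1)$ has speed $1/2$, and no chain with the same start overtakes it. The same holds on the left. Start these two chains at $(X,-3\eta L)$. With high probability, by time $0$ they have passed within distance less than $1$ of every point of $[X-\eta L,X+\eta L]$. Use $O(A/\eta)$ starting points $X$. Then every chain in (ii), with its first point removed, is the final part of a chain from one of them. This proves (ii) with $C\eta$ in place of $\eta$, which suffices.
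\end{proof}

We will use two standard couplings. On an enlarged probability space, a point process whose predictable intensity is at most a constant is contained in a Poisson process of that intensity. If the intensity is at least that constant, it contains such a process.

\subsection{The speed of the front}\label{sec:speed}
\begin{proof}[Proof of (b)]
Cut time into blocks $[jL,(j+1)L]$ and the plane into squares of side $L$. For a block $j$ and a square $Q$, let $b$ be the field at the center of $Q$ at time $jL$. Consider the lines of descent that start from a particle $x\in Q$ present at time $jL$ and grow during the block. Let $L\,\ell_{j,Q}$ be the largest number of generations of such a line. Let $L\,\xi_{j,Q}$ be the largest distance of $x'-x$ from the set $vLbS$, where $x'$ is the end of the line. Both are $0$ if $Q$ is empty, and $\xi_{j,Q}\le\ell_{j,Q}$ because $0\in S$.

We claim that for every $\lambda>0$ there are $L$ and $n_0$ such that, on $\{n(jL)\ge n_0\}$,
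\begin{equation}\label{eq:block}
\mathbb{E}\bigl[(2\ell_{j,Q}+3)^2e^{\lambda\xi_{j,Q}}\bigm|\mbox{the past at time }jL\bigr]\le2000.
\end{equation}
There are at most $CL^2$ particles in $Q$. By \eqref{eq:kesten}, the contribution of $\{\ell_{j,Q}>20\}$ tends to $0$ as $L\to\infty$. Since $43^2<2000$, it suffices to show that $\xi_{j,Q}\to0$ in conditional probability, uniformly in the past, as first $n(jL)\to\infty$ and then $L\to\infty$.

With high probability only $O(L\sqrt n)$ particles arrive during the block. By \eqref{eq:mod}, the field then equals $b+o(1)$ within distance $50L$ of $Q$ throughout the block. Fix $\eta>0$. If $|b|\le\eta$, then particles in this region acquire children at rate at most $4\pi\eta$, and the count \eqref{eq:kesten} gives $\ell_{j,Q}\le40\eta$ with high probability.

If $|b|>\eta$, rotate so that $b$ points upward. Take the horizontal segment of length $50L$ centered at height $25L$ above the center of $Q$. A particle that lands within distance $21L$ of that center has crossed the segment, at an abscissa within $o(1)$ of its final abscissa. These crossings are contained in a Poisson process of intensity $(1+\eta)|b|$. With high probability, no two of its abscissas differ by $1+o(1)$. So a line of descent, with its first step removed, gives a chain. Each step of the line is a unit vector having nonnegative inner product with the field. Its vertical component is therefore the weight of the corresponding step of the chain, up to $o(1)$. Apply Lemma \ref{lem:bd}(ii) with time $(1+\eta)|b|L$ and recall that $1/(2v)\le1/\pi$. We get $\xi_{j,Q}\le C\eta$ with high probability. This proves \eqref{eq:block}.

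Now fix rational $0<s<t$, and let $J\sim N(t-s)/L$ be the number of blocks in $[Ns,Nt]$. Call a sequence of squares $(Q_j)$ admissible if its first square meets the cluster and $Q_{j+1}$ is at most $\ell_{j,Q_j}+1$ squares from $Q_j$ in each coordinate. Every line of descent follows an admissible sequence. By \eqref{eq:block} and induction, once $n(Ns)\ge n_0$, the sum of $\exp(\lambda\sum_j\xi_{j,Q_j})$ over admissible sequences has expectation $O(N^2\,2000^J)$. By Markov's inequality and Borel--Cantelli, almost surely for large $N$ all admissible sequences satisfy $\sum_j\xi_{j,Q_j}\le CJ/\lambda$.

Thus every line of descent moves during $[Ns,Nt]$ by an element of $\sum_jvLb_jS$, where $b_j$ is the field at the center of $Q_j$, up to an error $CN(t-s)/\lambda+o(N)$. The line stays within $20N(t-s)$ of its start. Since $\lambda$ is arbitrary and $S$ is convex, (b) follows from \eqref{eq:conv} and the continuity of $F$ and $K$.
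\end{proof}

\subsection{Boxes}\label{sec:box}
A \emph{box} consists of a square $\mathcal{R}$ of side $d<1/2$, a unit vector $e$ parallel to one of its sides, an open segment $\Sigma$ in the middle third of the top side, a time interval $I$ and a number $c\in(0,1)$. Here `top', `height' and `abscissa' refer to coordinates in which $e$ points upward. All data are taken from fixed countable dense sets. We call it an \emph{$\varepsilon$-box} if, for some $A\ge2$,
$$I\subset[1/A,A]\qquad\mbox{and}\qquad Ad\log(A/d)\le\varepsilon c^2.$$
At scale $N$, the box is \emph{active} at a time $t\in NI$ if all points of $N\Sigma$ are lit and
$$b_t\cdot e\ge c,\qquad|b_t-ce|\le\varepsilon c\qquad\mbox{on }N\mathcal{R}.$$
In that case, the downward trajectory of $b_t$ from a point $X\in N\Sigma$ crosses $N\mathcal{R}$ as a graph over the vertical axis with slope at most $\varepsilon$. Let $Y_t(X,h)$ be its abscissa at height $h$. We continue the trajectory through the cluster, so that $Y_t(X,h)$ is defined at all heights. The next lemma says that trajectories stay parallel on the scale of a single particle, even over lengths of order $N$.

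\begin{lemma}\label{lem:parallel}
Let $\varepsilon$ be small. Almost surely, for every $\varepsilon$-box and all large $N$, the following holds. If the box is active at times $s$ and $t$, then for all $X,X'\in N\Sigma$ and all heights $h$ in $N\mathcal{R}$,
$$|Y_t(X',h)-Y_s(X,h)-(X'-X)|\le C\varepsilon\,\bigl(|X'-X|+c|t-s|+1\bigr).$$
\end{lemma}

\begin{proof}
Let $s\le t$ and $D(h)=Y_t(X',h)-Y_s(X,h)$. Apply the divergence theorem to $b_t$ on the region between the two graphs and above height $h$, counted with sign if the graphs cross. The horizontal cross-section at height $h$ has flux $(1+O(\varepsilon))cD(h)$, and similarly at the top. Since $0\le\dv b_t\le CA/N$, the area term is at most $CAd\sup|D|$. There is no flux through the trajectory of $b_t$.

Only the particles that arrived between $s$ and $t$ contribute flux through the trajectory of $b_s$. The contribution of $x_j$ is $(\pi vn(t-))^{-1/2}$ times an average of angles subtended by the graph. It is therefore at most
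$$\frac{CA}{N}\min\Bigl(1,\frac{dN}{\dist(x_j,N\mathcal{R})}\Bigr).$$
By \eqref{eq:flux}, Poisson tail bounds and Borel--Cantelli, the following holds for large $N$ and every unit time interval that meets $NI$. At most $C2^idN$ particles land within distance $2^idN$ of $N\mathcal{R}$ for each $i\ge0$ with $2^id\le A$, and at most $CAN$ particles land in total. Summing over $i$, the flux through the trajectory of $b_s$ is at most $CAd\log(A/d)(t-s+1)$. After dividing by $c$,
$$|D(h)-(X'-X)|\le C\varepsilon\sup|D|+C\varepsilon\,(c(t-s)+1).$$
For small $\varepsilon$ the supremum can be absorbed.
\end{proof}

From now on, \emph{when working in a box we measure time in units of $1/c$}. A ray crosses $N\Sigma$ at most once, because $U_n$ drops by more across the box than it varies along $N\Sigma$. So, while the box is active, the crossings $(X,t)$ of $N\Sigma$ have intensity between $1$ and $1+\varepsilon$. Let $h_N(X,t)$ be the height at which the ray through $X$ would stop at time $t$, with $h_N=-\infty$ if it leaves the box first.

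\subsection{The main step of the argument}\label{sec:main}
In an active box, a particle that is intercepted on its way down only lands higher. This is what makes the following lower bound possible.

\begin{lemma}\label{lem:track}
For every small $\eta>0$ there is $\varepsilon\in(0,\eta^4)$ such that almost surely, for every $\varepsilon$-box, every rational $\tau>0$ and all large $N$, the following holds. Suppose that the box is active during $[t_0,t_0+\tau N]$. Suppose that at time $t_0$ a particle of height $h_0$ lies in the box on the trajectory from $X_0\in N\Sigma$, where $X_0$ has distance at least $\tau N$ from the ends of $N\Sigma$. Then, for every $X$ with $|X-X_0|\le2\eta^2\tau N$,
$$h_N(X,t)\ge h_0+\bigl(v(t-t_0)-C\eta\tau N\bigr)_+$$
for all $t\in[t_0,t_0+\tau N]$ outside a set of measure $C\eta\tau N$.
\end{lemma}

\begin{proof}
Thin the crossings of $N\Sigma$ to intensity $1$ while the box is active, and use independent Poisson points at all other places and times. This gives a Poisson process $\Pi$ as in \S\ref{sec:bd}, whose future is independent of the past of the cluster.

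Let $|X-Z|\le\eta L$. Call the interval $[t,t+L]$ \emph{successful} for $(X,Z)$ if there is a chain from $(X,t)$ such that
\begin{itemize}
\item it comes within distance $1/4$ of $Z$ before time $t+5\eta L$,
\item it ends before time $t+L$, within distance $\eta^2L$ of $Z$,
\item its weight is at least $(v-C\eta)L$,
\item it has at most $20L$ steps, each of length at most $1-\varepsilon_1$.
\end{itemize}
For the first requirement, repeatedly aim at the point that is $1/2$ closer to $Z$ (or at $Z$, if that is nearer) and take the first point of $\Pi$ within $1/4$ of it. This approaches $Z$ at speed $1/4$. Then use Lemma \ref{lem:bd}(i). So we can fix $L\ge\eta^{-2}$ large and then $\varepsilon_1>0$ small such that success has probability at least $1-\eta$, uniformly in $X$ and $Z$.

Suppose that a particle of height $h$ lies on the trajectory from $X$ at time $s$. If $s<t\le s+L$ and $|X'-X|\le1-\varepsilon_1$, then by Lemma \ref{lem:parallel} the trajectory from $X'$ at time $t$ passes it at horizontal distance at most $|X'-X|+C\varepsilon L$. For small $\varepsilon$, this gives
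\begin{equation}\label{eq:step}
h_N(X',t)\ge h+\Bigl(\sqrt{1-|X'-X|^2}-C\sqrt{\varepsilon L}\Bigr)_+.
\end{equation}
Choose $\varepsilon$ so small that these errors add up to at most $1$ over $20L$ steps. Then the particles delivered along a successful chain have nondecreasing heights, and the total gain is at least the weight minus $1$.

We may round $t_0$ to an integer. Fix a target $X^*\in\frac18\mathbb{Z}$ with $|X^*-X_0|\le2\eta^2\tau N+1$. Put $t_j=t_0+jL$ for $j\le J=\lfloor\tau N/L\rfloor$, and let $p_0$ be the given particle. Given $p_j$, let $X_j$ be the point whose trajectory at time $t_j$ passes through $p_j$. Let $Z_j$ be the point of $[X_j-\eta L,X_j+\eta L]$ closest to $X^*$. If $[t_j,t_{j+1}]$ is successful for $(X_j,Z_j)$, let $p_{j+1}$ be the particle delivered by the last point of such a chain. Otherwise let $p_{j+1}=p_j$. We stop if the box becomes inactive or the construction ceases to be defined.

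The construction is adapted. By Azuma's inequality, there are at most $2\eta J$ failures, except with probability exponentially small in $N$. There are only polynomially many choices of $(t_0,p_0,X^*)$, so almost surely this holds for all of them when $N$ is large.

Let $D_j=|X_j-X^*|$. By Lemma \ref{lem:parallel},
$$D_{j+1}\le\begin{cases}(D_j-\eta L)_++2\eta^2L&\mbox{after a success,}\\D_j+1&\mbox{after a failure.}\end{cases}$$
Hence $D_j\le5\eta^2\tau N$, all chains stay in $N\Sigma$, and the construction does not stop. Summing the inequalities shows that there are at most $5\eta J$ successes with $D_j>\eta L$. In every other successful interval we have $Z_j=X^*$. By \eqref{eq:step}, all rays with $|X-X^*|\le1/8$ then stop at least as high as $p_j$ during $[t_j+5\eta L,t_{j+1}]$. Finally, the height of $p_j$ is at least $h_0+(v-C\eta)L\,(j-2\eta J)_+$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}\label{sec:cd}
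\begin{proof}[Proof of (c) and (d)]
Fix a realization for which Lemmas \ref{lem:parallel} and \ref{lem:track} hold along a sequence $\eta\to0$, and fix a scaling limit. All lengths and times are now divided by $N$.

\emph{Step 1. Limiting rays.}
The field $F_t$ has rays indexed by their angle $\theta$ at infinity, and they carry flux $t^2d\theta$. A ray that has entered a large disk never leaves it, and the flow preserves area outside $K_t$. Hence almost every ray reaches $K_t$ in finite time. Let $y(\theta,t)$ be its first point in $K_t$. By uniqueness of trajectories, $F_t(y(\theta,t))\ne0$.

Let $y_N(\theta,t)$ be the point where the ray of angle $\theta$ stops at scale $N$. Along a further subsequence, the images of $d\theta\,dt$ under $(\theta,t)\mapsto(\theta,t,y_N)$ converge to a measure $d\theta\,dt\,\Lambda_{\theta,t}(dy)$, where $\Lambda_{\theta,t}$ is a probability measure on $K_t$. The arrival intensity divided by $N^2$ tends to $(t/v)\,d\theta\,dt$. For a bounded test function $\psi$, the difference between $N^{-2}\sum\psi(x_j/N)$ and its compensator is a martingale of variance $O(N^{-2})$. By Borel--Cantelli, we may therefore assume that
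\begin{equation}\label{eq:young}
\rho_T(y)\,dy=\int_0^T\int_0^{2\pi}\Lambda_{\theta,t}(dy)\,t\,d\theta\,dt.
\end{equation}

\emph{Step 2. Local coordinates.}
Fix $\eta$ and the corresponding $\varepsilon$. Suppose that $y(\theta_0,t_0)$ is defined. Choose an $\varepsilon$-box with $t_0$ in the interior of $I$ and with $y(\theta_0,t_0)$ near the center of $\mathcal{R}$, so small that the conditions on the field hold strictly in the limit \eqref{eq:conv}. Until it crosses the top side, the ray stays at positive distance from $K_{t_0}$. So, if $\Sigma$ is a short segment around the crossing point and $I$ is short, then $\Sigma\subset G_t$ for $t\in I$, and the box is active throughout $I$ for all large $N$ in the subsequence. We arrange that the crossing point lies in the open middle third $\Sigma_0$ of $\Sigma$ and that $I$ is open and shorter than $\Sigma_0$.

We use $(X,t)\in\Sigma_0\times I$ as coordinates in place of $(\theta,t)$. The corresponding changes of coordinates at scale $N$ converge uniformly. In the time unit of the box, the arrival measure $(t/v)\,d\theta\,dt$ has density between $1$ and $1+\varepsilon$ in these coordinates. Let $W$ be the set of $(X,t)$ for which the ray first meets $K_t$ in the interior of $\mathcal{R}$, on its way down from $\Sigma_0$. Let $h(X,t)$ be the height of this point. Countably many sets $W$ cover almost all $(\theta,t)$.

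Let $(X,t)\in W$. There are particles converging to $y(X,t)$, so Lemma \ref{lem:track} applies. If $\tau$ is rational, $t+\tau\in I$ and $|X'-X|\le\frac32\eta^2\tau$, it gives
\begin{equation}\label{eq:track}
h_N(X',t')\ge h(X,t)-o(1)+\bigl(v(t'-t)-C\eta\tau\bigr)_+
\end{equation}
for all $t'\in[t,t+\tau]$ outside a set of measure $C\eta\tau$.

\emph{Step 3. Particles stop where they first meet $K_t$.}
For rational $l$, let $q_l(X,t)$ be the mass that $\Lambda_{X,t}$ gives to the closed piece of the trajectory between $\Sigma$ and height $l$. If $h(X,t)>l$, then by \eqref{eq:track} and weak convergence the average of $q_l$ over $[X-\eta^2\tau,X+\eta^2\tau]\times[t,t+\tau]$ is at least $1-C\eta$. By the Lebesgue differentiation theorem, $q_l\ge1-C\eta$ almost everywhere on $W\cap\{h>l\}$. Let $l\uparrow h(X,t)$. Since $\Lambda_{X,t}$ lives on $K_t$, it gives mass at least $1-C\eta$ to $y(X,t)$. As $\eta$ is arbitrary,
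$$\Lambda_{\theta,t}=\delta_{y(\theta,t)}\qquad\mbox{for almost every }(\theta,t).$$
Integrating $\nabla\psi$ along the rays gives, for $\psi\in C_c^\infty$,
$$\int_0^{2\pi}\psi(y(\theta,t))\,t^2\,d\theta=-\int_{G_t}\nabla\psi\cdot F_t.$$
Together with \eqref{eq:young}, this proves (d).

\emph{Step 4. The front advances.}
We claim that if $(X,t)\in W$, $(X',t')\in\Sigma_0\times I$ and $|X'-X|\le\eta^2(t'-t)$, then $(X',t')\in W$ and
\begin{equation}\label{eq:cone}
h(X',t')\ge h(X,t)+(v-C\eta)(t'-t).
\end{equation}
Indeed, apply \eqref{eq:track} with $\tau$ slightly smaller than $t'-t$ and let $N\to\infty$. This gives the stated lower bound for $h(X',t_1)$ at some time $t_1$ with $0<t'-t_1\le C\eta(t'-t)$. Repeating the argument from $(X',t_1)$ produces times $t_i\to t'$ along which $h(X',t_i)$ does not decrease. The claim follows from the continuity of $K$ and $F$.

Lemma \ref{lem:parallel} becomes, in the limit,
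\begin{equation}\label{eq:par}
|Y_{t'}(X',h)-Y_t(X,h)-(X'-X)|\le C\varepsilon\,(|X'-X|+|t'-t|).
\end{equation}
Let $(X',t')\in W$, and suppose that $y=y(X',t')$ belongs to $K_t$ for some $t<t'$. We may take $t$ close to $t'$. By \eqref{eq:par}, $y$ lies at time $t$ on the trajectory from some $X$ with $|X-X'|\le C\varepsilon(t'-t)$. Then $h(X,t)\ge h(X',t')$, contradicting \eqref{eq:cone}. Hence $y(\theta,t)$ determines $t$, as the time at which it enters the cluster. By uniqueness of trajectories it also determines $\theta$. So \emph{the map $(\theta,t)\mapsto y(\theta,t)$ is injective}.

\emph{Step 5. The density.}
Let $Q\subset\mathcal{R}$ be a square of side $a$ with sides parallel to those of $\mathcal{R}$. Suppose that $(X,t),(X',t')\in W$, with $t\le t'$, are both mapped into $Q$. By \eqref{eq:par},
$$|X'-X|\le(1+C\varepsilon)a+C\varepsilon(t'-t).$$
If $t'-t\ge3a/\eta^2$, then \eqref{eq:cone} applies and gives a height difference larger than $a$, which is impossible. Since $\varepsilon<\eta^4$, the values of $X$ therefore lie in an interval of length $(1+\eta)a$. For each $X$, \eqref{eq:cone} confines $t$ to an interval of length $a/(v-C\eta)$. So the image under $y$ of the arrival measure on $W$ has density at most $(1+C\eta)/v$.

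Partition almost all pairs $(\theta,t)$ into countably many Borel sets, each contained in some $W$. By injectivity, their images are disjoint Borel sets. So \eqref{eq:young} gives $\rho_T\le1+C\eta$. Letting $\eta\to0$ proves (c).
\end{proof}

\section{Proof of Theorem \ref{thm:ineq}}
We keep the notation of \S\ref{sec:ab}. \S\ref{sec:two} shows that if $\Delta$ is small, then $F$ is close to the field of the disk $B_z$. \S\ref{sec:point} turns this into a pointwise bound, which is integrated in \S\ref{sec:int}.

\subsection{A two-point inequality}\label{sec:two}
We use the following theorem, due to Pincus \cite{pincus} and Clancey; see \cite{mp}, and \cite{clancey1} or \cite[\S2.3]{clancey2} for this formulation. Inner products are linear in the first argument.
\begin{quote}
Let $0\le\rho\le1$ be measurable and compactly supported, with $\int\rho>0$. Then there are a bounded operator $T$ on a Hilbert space and a vector $\xi$ with $T^*T-TT^*=\langle\cdot,\xi\rangle\xi$, and for each $\lambda\in\mathbb{C}$ a vector $\xi_\lambda$ with $(T^*-\bar\lambda)\xi_\lambda=\xi$, such that for all $\lambda,\lambda'\in\mathbb{C}$
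$$1-\langle\xi_\lambda,\xi_{\lambda'}\rangle=\exp\Bigl(-\frac1\pi\int\frac{\rho(w)\,dw}{(w-\lambda')(\bar w-\bar\lambda)}\Bigr).$$
The right side is $0$ if $\lambda=\lambda'$ and the integral diverges.
\end{quote}
Expanding at infinity gives $\langle\xi_\lambda,\xi\rangle=-F(\lambda)$ and $\|\xi\|^2=\frac1\pi\int\rho$. This correspondence has been used before to study Cauchy transforms \cite{clancey2} and free boundaries \cite{gp}. We have not found the next inequality in the literature.

\begin{lemma}\label{lem:two}
Let $0\le\rho\le1$ have compact support, let $a=|F(z)|>0$, and let $y=z+r\omega$. Put $\Gamma=|F(y)-F(z)-(y-z)|$ and $\mu=a^2-|F(y)|^2$. Then, with $\sigma=\sigma(y)$,
$$\Gamma^2\,(a^2\Gamma^2-\mu r\sigma)\le2r^2\Delta\,(2\Delta+2\mu+\Gamma^2).$$
\end{lemma}

\begin{proof}
By approximation we may assume that $\rho=1$ near $y$ and $z$, so that $\|\xi_y\|=\|\xi_z\|=1$. Both sides are homogeneous of degree $6$, so after a rotation and a dilation $F(z)=1$. Set
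$$Y=1+y-z,\qquad f=\overline{F(y)},\qquad q=\langle\xi_z,\xi_y\rangle,\qquad s=\sqrt{1-|q|^2}.$$
Then $\Gamma=|\bar Y-f|$, $\mu=1-|f|^2$ and $r\sigma=|Y|^2-1$.

The vector $\xi+\xi_z$ is orthogonal to $\xi_z$ and has norm $\sqrt\Delta$. Pairing it with $\xi_y$ gives
\begin{equation}\label{eq:c1}
|f-q|\le s\sqrt\Delta.
\end{equation}
Next let $g=\bar Y\xi_y-\xi_z$. Since $(T^*-\bar y)\xi_z=\xi-(\bar Y-1)\xi_z$, we have
$$(T^*-\bar y)g=(\bar Y-1)(\xi+\xi_z),$$
a vector of norm $r\sqrt\Delta$. The commutator relation gives $\|(T-y)g\|^2=r^2\Delta+|\langle g,\xi\rangle|^2$. Also $\langle(T-y)g,\xi_y\rangle=\langle g,\xi\rangle=1-\bar Y\bar f$. Therefore $(T-y)g-\langle g,\xi\rangle\xi_y$ is orthogonal to $\xi_y$ and has norm $r\sqrt\Delta$. The conjugate of its inner product with $\xi_z$ is
$$(1-q)(1-Yf)-(\bar Y-1)(Yq-1)=P-qQ,$$
where $P=\bar Y-Yf$ and $Q=P+r^2$. Hence
\begin{equation}\label{eq:c2}
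|P-qQ|\le rs\sqrt\Delta.
\end{equation}

We now eliminate $q$. Direct computation gives
$$P-fQ=(\bar Y-f)(1-Yf),\qquad|1-Yf|^2=\Gamma^2-\mu r\sigma,$$
and $|Q|^2-|P|^2=r^2(\mu+\Gamma^2)$. By \eqref{eq:c1} and \eqref{eq:c2},
\begin{align*}
|1-\bar qf|^2&=|f-q|^2+s^2\mu\le s^2(\Delta+\mu),\\
|Q-\bar qP|^2&=|P-qQ|^2+s^2(|Q|^2-|P|^2)\le r^2s^2(\Delta+\mu+\Gamma^2).
\end{align*}
Insert these four bounds into the identity
$$s^2(P-fQ)=(P-qQ)(1-\bar qf)-(f-q)(Q-\bar qP).$$
For $s>0$ we obtain
$$|P-fQ|\le r\sqrt\Delta\,\Bigl(\sqrt{\Delta+\mu}+\sqrt{\Delta+\mu+\Gamma^2}\Bigr).$$
This also holds for $s=0$, since then $P-fQ=0$ by \eqref{eq:c1} and \eqref{eq:c2}, while $\Delta+\mu\ge0$ by \eqref{eq:ab} applied at $y$. Squaring proves the lemma.
\end{proof}

\subsection{Pointwise bounds}\label{sec:point}
Let $\rho$, $B$ and $z$ be as in Theorem \ref{thm:ineq}. Then $|F|\le1$ and $\Delta=1-a^2$, where $a=|F(z)|$. For $y=z+r\omega$ define
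$$\varphi=-F(y)\cdot\omega,\qquad\varphi_0=-F(z)\cdot\omega,\qquad\gamma=\varphi-\varphi_0+r.$$
Thus $k(z-y)\cdot F(y)=\varphi/r$ and $\sigma=r-2\varphi_0$. We will pay for $\frac34\sigma_-$ using \eqref{eq:ab}. What is left of $\varphi_+$ is at most
\begin{equation}\label{eq:psi}
\psi=\Bigl(\varphi-\frac34\sigma_-\Bigr)_+=\Bigl(\gamma-\frac r2-\frac{\sigma_+}{2}-\frac{\sigma_-}{4}\Bigr)_+.
\end{equation}

\begin{lemma}\label{lem:point}
Suppose that $\psi(y)>0$. Then $\gamma\le1/4$. If in addition $\Delta\le1/20$, then $\gamma\le r/2+4\Delta$.
\end{lemma}

\begin{proof}
Center $B$ at the origin and call its radius $R$. The density $\nu=1_B-\rho$ has mass $\pi/64$, so $|F_\nu|\le1/8$ by \eqref{eq:ab}. With $W=\max(1,|y|^2/R^2)$ we have $F(y)=y/W-F_\nu(y)$, and also $F(z)=z-F_\nu(z)$. Since $\varphi>0$,
$$\gamma\le W\varphi-\varphi_0+r=WF_\nu(y)\cdot\omega-F_\nu(z)\cdot\omega.$$
So the first claim follows once we show that $W|F_\nu(y)|\le1/8$ when $t=|y|-R>0$. As $\varphi>0$, some $w\in B$ satisfies $(y-w)\cdot(y-z)<0$. Hence
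$$|y|\le\tfrac12|z+w|+\tfrac12|z-w|\le\sqrt2R.$$
It follows that $W-1\le3t$ and $W^2\le1+8tW$. Now add to $\nu$ a disk of diameter $t$ that has $y$ on its boundary, placed so that its field at $y$ has the direction of $F_\nu(y)$. It does not overlap $B$, so \eqref{eq:ab} gives $(|F_\nu(y)|+t/2)^2\le1/64+t^2/4$, that is,
$$|F_\nu(y)|^2+t|F_\nu(y)|\le\frac1{64}\le\frac{1}{(8W)^2}+\frac{t}{8W}.$$
This proves the first claim.

Now let $\Delta\le1/20$ and suppose that $\gamma>r/2+4\Delta$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
r\Delta\le\gamma^2/8,\qquad r^2\Delta\le4\gamma^3/27.
\end{equation}
The component of $F(y)-F(z)-(y-z)$ along $\omega$ is $-\gamma$. Let $\kappa\gamma\ge0$ be the size of the other component, so that $\Gamma^2=(1+\kappa^2)\gamma^2$. We have $\varphi_0^2-\varphi^2=(r-\gamma)(\gamma-\sigma)$. Since $\psi>0$, there are two cases.
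\begin{itemize}
\item If $\sigma\ge0$, then $r+\sigma<2\gamma$. So $r\sigma\le\gamma^2$ and $\varphi_0^2-\varphi^2\le\gamma^2$.
\item If $\sigma<0$, then $r+|\sigma|/2<2\gamma$. So $r|\sigma|\le2\gamma^2$ and
$$\varphi_0^2-\varphi^2\le(\gamma-|\sigma|/2)(\gamma+|\sigma|)\le\tfrac98\gamma^2.$$
\end{itemize}
Adding the components orthogonal to $\omega$ and using $|F|\le1$, we get
$$-\Delta\le\mu\le\tfrac98\gamma^2+2\kappa\gamma-\kappa^2\gamma^2.$$
With $\gamma\le1/4$ and $\Delta\le1/20$, this gives in both cases
$$\mu r\sigma\le\Bigl(\frac1{10}+\frac\kappa2\Bigr)\gamma^2,\qquad2\mu+\Gamma^2\le\Bigl(\frac{13}{16}+4\kappa\Bigr)\gamma.$$
Insert these bounds, \eqref{eq:amgm} and $a^2\ge0.95$ into Lemma \ref{lem:two}, and divide by $\gamma^4$:
$$(1+\kappa^2)\,(0.85-0.5\kappa+0.95\kappa^2)\le\frac1{16}+\frac8{27}\Bigl(\frac{13}{16}+4\kappa\Bigr).$$
The second factor on the left is at least $0.78$. So $0.78(1+\kappa^2)\le0.31+1.19\kappa$. This has no real solution, because $1.19^2<4\cdot0.78\cdot0.47$.
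\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}}\label{sec:int}
\begin{proof}
By \eqref{eq:ab} and \eqref{eq:psi}, the left side in the theorem is
$$\frac1\pi\iint(1-\rho)\,\varphi_+\,dr\,d\theta\le\frac34\Delta+E,\qquad E=\frac1\pi\iint\psi\,dr\,d\theta.$$
We show that $E\le0.24\Delta$. Let $\ell(r)=(1/4-r/2)_+$ if $\Delta>1/20$, and let $\ell(r)$ be the minimum of this quantity and $4\Delta$ otherwise. By Lemma \ref{lem:point},
$$\psi\le\bigl(\ell(r)-\sigma_+/2-\sigma_-/4\bigr)_+.$$
If $\Delta\ge3/5$, then $E\le2\int\ell\,dr=1/8\le0.24\Delta$.

Let $\Delta<3/5$. Where $\psi>0$ we have $|\varphi_0|\le(r+|\sigma|)/2\le2\gamma\le1/2$, and hence
$$|\partial_\theta\sigma|=2\sqrt{a^2-\varphi_0^2}\ge2\sqrt{3/4-\Delta}.$$
For fixed $r$, each value of $\sigma$ is taken at most twice. Since $\int(\ell-\sigma_+/2-\sigma_-/4)_+\,d\sigma=3\ell^2$,
$$E\le\frac{3}{\pi\sqrt{3/4-\Delta}}\int_0^\infty\ell(r)^2\,dr.$$
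If $1/20<\Delta<3/5$, the integral equals $1/96$. By concavity, $\Delta\sqrt{3/4-\Delta}\ge0.0418$ on this range. So $E\le\Delta/(32\pi\cdot0.0418)<0.24\Delta$. If $\Delta\le1/20$, the integral equals $8\Delta^2-\frac{256}{3}\Delta^3\le\frac3{16}\Delta$. So $E\le9\Delta/(16\pi\sqrt{0.7})\le0.22\Delta$.
\end{proof}

\section{Proof of the Corollary}
\begin{proof}
The argument is standard. The rescaled critical points are the zeros of $p_n'$, where $p_n(z)=\prod_{j\le n}(z-x_j/\sqrt n)$. They stay bounded by the Gauss--Lucas theorem. By Theorem \ref{thm:shape}, $p_n'/(np_n)$ converges in $L^1_{\rm loc}$ to the Cauchy transform of the uniform measure on a disk, which vanishes only at the center. Hence $\frac1n\log|p_n'/n|-\frac1n\log|p_n|\to0$ locally in measure. Every subsequential limit of the distribution of the critical points therefore has the same logarithmic potential as the uniform measure, and so coincides with it.
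\end{proof}

\end{document}
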